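\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fY}{\mathfrak Y}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}

\theoremstyle{plain}
\newtheorem{IntroThm}{Theorem}
\newtheorem{IntroProp}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title[Singular strata and optimal semi-toric degenerations]{Seshadri stratifications with singular strata and optimal semi-toric degenerations}
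\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiriv\`i, Fang and Littelmann degenerate a variety with a Seshadri stratification into a reduced union of toric varieties. We remove all smoothness assumptions from their theorem. The degeneration can then be adapted to any finite collection of subvarieties, and we give a criterion for their limits to be reduced. For a variety of degree $d$ and codimension $c$ we lower the number of toric components from $d$ to at most $\max\{1,d-c-1\}$. This is optimal in every dimension, degree and codimension, unless the ground field is algebraic over a finite field, where one component suffices.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\K$ is algebraically closed, of arbitrary characteristic.

This article is about degenerations of a projective variety $X$ into a reduced union of toric varieties, which need not be normal. We ask which subvarieties of $X$ can be carried along, and how few components the special fibre can have. By a \emph{degeneration} we mean a flat projective family over $\mathbb A^1$, trivialized with fibre $X$ away from $0$. The \emph{limit} of a closed subset $Y\subseteq X$ is the special fibre of the closure of $Y\times\mathbb G_m$.

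\subsection{Toric degenerations}
A full rank valuation with finitely generated value monoid gives a degeneration into one toric variety, by Anderson \cite{And}; see \cite[Proposition 14]{AKL} for a sufficient condition. Such valuations are rare. In characteristic zero, Kaveh, Manon and Murata \cite{KMM} degenerate every projective variety to one with a torus action of complexity one. They also show that a smooth polarized curve of genus at least two has a toric degeneration only if a multiple of the polarization is a multiple of a point. Ilten and Wrobel \cite{IW} found obstructions for rational plane curves as well. In general one therefore has to allow several components.

\subsection{Semi-toric degenerations}
Knutson \cite{Kn1} used the filtrations of Samuel and Rees to produce reduced limits; see also \cite{AK}. Building on this idea, Chiriv\`i, Fang and Littelmann \cite{CFL} introduced Seshadri stratifications. These are finite systems of subvarieties $X_p$, all smooth in codimension one, together with homogeneous functions $f_p$ with prescribed zeros. Their main theorem \cite[Theorem 1]{CFL} attaches to such a system a degeneration into a reduced union of toric varieties, one for each maximal chain of strata. Generic hyperplane sections then give a degeneration with $\deg X$ components, if $X$ is smooth in codimension one \cite[Corollary 1]{CFL}.

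The declared goal of \cite{CFL} is compatibility with a given collection of subvarieties. There the subvarieties must belong to a Seshadri stratification, and their ideals are controlled when it is normal and balanced \cite[Theorem 3]{CFL}. A related result of Knutson \cite{Kn2} treats compatibly split subvarieties of affine space, for Frobenius splittings with a suitable leading term.

\subsection{Results}

\subsubsection{Singular strata}
Dropping smoothness from the axioms leads to \emph{weak Seshadri stratifications} (Definition \ref{def:weak}). A maximal chain of singular strata has finitely many \emph{branches}, obtained by repeated normalization. In the situation of \cite{CFL} it has exactly one.

\begin{IntroThm}[Proposition \ref{prop:exist}, Theorems \ref{thm:main} and \ref{thm:generic}]\label{A}
Let $X$ be a reduced projective scheme.
\begin{enumerate}
\item[i)] A weak Seshadri stratification of $X$ induces a degeneration into a reduced union $X_0$ of projective toric varieties. The components of $X_0$ correspond bijectively to the branches of the maximal chains.
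\item[ii)] The limit of a union of strata is generically reduced, and its support is a union of torus orbit closures. Passing to this support is injective and preserves unions and intersections.
\item[iii)] Any finitely many closed subsets of $X$ are unions of strata of some weak Seshadri stratification.
\end{enumerate}
\end{IntroThm}

\subsubsection{Reduced limits}
One would like the limits in ii) to be reduced. For quasi-valuations with one-dimensional leaves, the kind used in standard monomial theory, we decide exactly when this can be achieved. Let $R$ be the homogeneous coordinate ring of $X$ and $I_Y$ the ideal of $Y$.

\begin{IntroThm}[Theorem \ref{thm:reduced}]\label{B}
Let $\fY$ be a finite family of closed subsets of $X$, stable under unions and intersections. The following are equivalent:
\begin{enumerate}
\item[a)] $I_Y+I_Z$ is radical for all $Y,Z\in\fY$;
\item[b)] $R$ has a quasi-valuation with at most one-dimensional leaves such that $\gr R$ is finitely generated and reduced, and the initial ideal of $I_Y$ is radical for every $Y\in\fY$.
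\end{enumerate}
\end{IntroThm}

Condition a) holds for every chain of subvarieties, and for compatibly Frobenius split subvarieties. Some condition is necessary even if arbitrary flat families are allowed, so ``generically'' cannot be deleted from Theorem \ref{A}:

\begin{IntroProp}[Proposition \ref{prop:cusps}]
There are two curves and three points in $\PP^2$ such that no degeneration of $\PP^2$ takes both curves to reduced unions of rational curves and keeps the points distinct.
\end{IntroProp}

\subsubsection{The number of components}
Let $\tau(X)$ be the least number of components of a degeneration of $X$ induced by a semi-toric quasi-valuation (Definition \ref{def:semitoric}). The degenerations of \cite{CFL} and of Theorems \ref{A} and \ref{B} are of this kind. The sectional genus is the arithmetic genus of a general curve section.

\begin{IntroThm}[Theorem \ref{thm:upper}, Propositions \ref{prop:nodal} and \ref{prop:general}]\label{C}
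Let $X\subseteq\PP(V)$ be a nondegenerate variety of dimension $r\ge1$, degree $d$, codimension $c$ and sectional genus $\gamma$, with arbitrary singularities. Then
$$\tau(X)\le\max\{1,\ \min\{d-c-1,\ \gamma\}\}.$$
\begin{enumerate}
\item[i)] If $\K$ is algebraic over a finite field, then $\tau(X)=1$.
\item[ii)] Over any other $\K$, and for all $r\ge1$, $c\ge1$, $d\ge c+2$, there is an $X$ with $\tau(X)=d-c-1$.
\item[iii)] Let $\K$ be uncountable. For $c\ge2$ the variety in \emph{ii)} can be chosen smooth in codimension one. For all $r,\gamma\ge1$ there is a smooth $X$ with $\tau(X)=\gamma$. These examples have no polarized flat degeneration of any kind into a reduced union of fewer than $\tau(X)$ rational varieties.
\end{enumerate}
\end{IntroThm}

In particular every variety of sectional genus at most one has an irreducible toric degeneration. For smooth arithmetically Cohen--Macaulay varieties this was noted in \cite{KMM}. We do not determine the best bound in terms of the degree for smooth varieties of dimension at least two.

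\subsection{Outline of the article}
Section \ref{sec:gen} passes from quasi-valuations to flat families. Section \ref{sec:weak} introduces weak stratifications and their branches. The degeneration is built in Sections \ref{sec:val} and \ref{sec:quasi}. The formula for the valuations, the passage to their minimum and the positivity argument are adapted from \cite{CFL}. We use no theorem of that article, partly because its statement on one-dimensional leaves needs an extra hypothesis (Section \ref{ex:leaf}). Section \ref{sec:comp} treats subvarieties, Section \ref{sec:number} the number of components, and Section \ref{sec:ex} the examples.

\section{Generalities on quasi-valuations}\label{sec:gen}

\subsection{Conventions}
Let $R=\bigoplus_{m\ge0}R(m)\ne\K$ be a reduced, finitely generated graded algebra with $R(0)=\K$, and let $X=\Proj R$. Varieties are irreducible. For closed $Y\subseteq X$ let $I_Y\subseteq R_+$ be its radical homogeneous ideal, so $I_\emptyset=R_+$. The zero set in $X$ of a homogeneous $f$ is denoted by $\mathcal H_f$.

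A \emph{quasi-valuation} is a map $\V$ from $R\setminus\{0\}$ to a lexicographically ordered space $E=\Q^n$, extended by $\V(0)=\infty$, with $\V(\K^*)=0$ and
$$\V(g+h)\ge\min\{\V(g),\V(h)\},\qquad \V(gh)\ge\V(g)+\V(h).$$
We always require it to be \emph{homogeneous}: $\V(g)$ is the least value of a homogeneous component of $g$. The quotients $G_a=R_{\ge a}/R_{>a}$ are the \emph{leaves}. The algebra $G=\gr_\V R=\bigoplus_aG_a$ is bigraded by $\mathbb Z\times E$.

Write $\bar g\in G_{\V(g)}$ for the class of $g$. For a homogeneous ideal $I$, the classes of its homogeneous elements span an ideal $\ini(I)\subseteq G$. It has the same Hilbert function as $I$, because each $R(m)$ is finite dimensional.

\begin{definition}\label{def:semitoric}
We call $\V$ \emph{semi-toric} if $G$ is finitely generated and reduced, and for each minimal prime $\mathfrak P$ the bigraded pieces of $G/\mathfrak P$ have dimension at most one.
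\end{definition}

A finitely generated domain over $\K$, graded by a lattice with pieces of dimension at most one, is a monoid algebra \cite[Remark 4.13]{BG}. So $X_0=\Proj G$ is then a reduced union of projective toric varieties. The torus defined by the bigrading acts on it with finitely many orbits.

\subsection{Flat families}
The next lemma is the argument of Caldero \cite{Cal} and Anderson \cite{And}, applied to several ideals at once.

\begin{lemma}\label{lem:family}
Suppose that $G$ is finitely generated, and let finitely many closed subsets $Y\subseteq X$ be given. There is a degeneration of $X$ with special fibre $\Proj G$ in which each $Y$ has the limit $\Proj(G/\ini(I_Y))$.
\end{lemma}

\begin{proof}
Choose homogeneous $g_1,\dots,g_k\in R_+$ whose classes generate $G$. Give a variable $y_i$ the degree of $g_i$ and the weight $\V(g_i)$. Define $\phi:\K[y]\to R$ and $\bar\phi:\K[y]\to G$ by $y_i\mapsto g_i$ and $y_i\mapsto\bar g_i$. Only finitely many values occur in each degree. By descending induction on them, a homogeneous $g\in R$ is the image of a polynomial whose terms have weights $\ge\V(g)$.

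Let $I$ be $0$ or one of the $I_Y$. Put $J=\phi^{-1}(I)$ and $\bar J=\bar\phi^{-1}(\ini I)$. By the above, every bihomogeneous element of $\bar J$ is the part of lowest weight of a homogeneous element of $J$. Choose such lifts for a finite generating set of each $\bar J$. Choose a linear form $\lambda:E\to\Q$ which is strictly increasing on the finite set of weights occurring in these lifts, and for which all $w_i=\lambda(\V(g_i))$ are integers.

The ideal of lowest $w$-weight parts of $J$ contains $\bar J$. The two are equal, since they have the same Hilbert function. By \cite[Theorem 15.17]{Eis}, the flat $\K[t]$-algebra
$$\K[t,\,t^{-w_1}g_1,\dots,t^{-w_k}g_k]\subseteq (R/I)[t^{\pm1}]$$
has the fibre $\K[y]/\bar J=G/\ini(I)$ at $t=0$. Now take $\Proj$, with $\deg t=0$.
\end{proof}

\begin{rem}\label{rem:lambda}
In this proof $\lambda$ may be required to be injective on any further finite subset of $E$.
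\end{rem}

Our negative results concern a wider class of families. Put $\mathbb O=\K[[t]]$ and $F=\K((t))$. A \emph{model} of $X$ is a flat projective $\mathbb O$-scheme $\mathcal X$ with an identification $\mathcal X_F=X_F$. It is \emph{polarized} if it carries an ample line bundle extending some $\mathcal O(m)$. Limits are defined by closure as before. The families of Lemma \ref{lem:family} give polarized models.

\section{Weak Seshadri stratifications}\label{sec:weak}

\subsection{Definition and existence}

\begin{definition}\label{def:weak}
Let $X_p$, $p\in A$, be finitely many distinct closed subvarieties with union $X$, and order $A$ by inclusion. Together with homogeneous elements $f_p\in R_+$ they form a \emph{weak Seshadri stratification} if
\begin{enumerate}
\item[(W1)] $f_p$ vanishes on $X_q$ whenever $p\not\le q$;
\item[(W2)] $\mathcal H_{f_p}\cap X_p=\bigcup_{q<p}X_q$ as sets.
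\end{enumerate}
\end{definition}

Write $I_p$ for $I_{X_p}$. By (W2) we have $f_p\notin I_p$, and the $X_q$ with $q$ covered by $p$ are the components of $\mathcal H_{f_p}\cap X_p$. Hence they are divisors in $X_p$, and minimal strata are points. The Seshadri stratifications of \cite{CFL} are the case where $X\subseteq\PP(V)$ is irreducible and all strata are smooth in codimension one.

If $X_p$ is minimal among the strata through a point $x$, then $f_p(x)\neq0$. By (W1), every stratum through $x$ contains $X_p$. So an intersection of strata is a union of strata. A nonempty union of strata $Y$ inherits a weak stratification, indexed by $A_Y=\{q\mid X_q\subseteq Y\}$.

\begin{proposition}\label{prop:exist}
Given closed subsets $Y_1,\dots,Y_m$ of $X$, there is a weak Seshadri stratification in which each $Y_i$ is a union of strata.
\end{proposition}

\begin{proof}
Begin with the list of irreducible components of $X,Y_1,\dots,Y_m$. For $j=\dim X,\dots,0$ in turn, do the following. For each member $X_p$ of dimension $j$, choose a homogeneous $f_p\in R_+\setminus I_p$ vanishing on all current members which do not contain $X_p$. Then add the components of the sets $\mathcal H_{f_p}\cap X_p$ to the list. They have dimension $j-1$.

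A member added after $f_p$ was chosen lies in some $\mathcal H_{f_{p'}}\cap X_{p'}$ with $\dim X_{p'}\le\dim X_p$. If $p'=p$, then $f_p$ vanishes on it. Otherwise $X_{p'}\not\supseteq X_p$, and $f_p$ vanishes on $X_{p'}$, by its choice or by induction on the time of addition. This proves (W1). In (W2), one inclusion follows from (W1) and the other from the construction.
\end{proof}

\subsection{Branches}
Fix a maximal chain $\fC:p_r>\dots>p_0$, so that $\dim X_{p_j}=j$. Write $f_j,I_j$ for $f_{p_j},I_{p_j}$, and put $I_{-1}=R_+$. We treat this singular flag in the manner of Parshin \cite{Par}.

\begin{definition}
A \emph{branch} of $\fC$ is a sequence $\fb=(\fq_r,\dots,\fq_0)$ obtained as follows. Let $S_r$ be the normalization of $R/I_r$. Given $S_j$, choose a prime $\fq_j\subseteq S_j$ lying over $I_{j-1}$, and let $S_{j-1}$ be the normalization of $S_j/\fq_j$.
\end{definition}

Each $S_j$ is a normal domain and a finite extension of $R/I_j$. Its height one primes containing $f_j$ are exactly the primes over the $I_q$ with $q$ covered by $p_j$ (over $R_+$ if $j=0$). Inductively $S_j$ is graded and $\fq_j$ is homogeneous. In particular $\fq_0$ is unique and $S_{-1}=\K$. By lying-over, each maximal chain has a finite nonempty set of branches.

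Suppose $X\subseteq\PP(V)$. If $S_j$ is the normalization of $R/I_j$ and $X_{p_j}$ is regular at the generic point of $X_{p_{j-1}}$, then $\fq_j$ is unique and $S_{j-1}$ is the normalization of $R/I_{j-1}$. In a Seshadri stratification each maximal chain therefore has exactly one branch.

\section{Valuations from branches}\label{sec:val}

Let $\fb$ be a branch of $\fC$. The discrete valuation $\nu_j$ of $\Quot S_j$ at $\fq_j$ has residue field $\Quot S_{j-1}$. The composite of $\nu_r,\dots,\nu_0$ is a valuation of $\Quot(R/I_r)$ of rank $r+1$, with value group isomorphic to $\mathbb Z^{r+1}$ and residue field $\K$.

The function $f_j$ is a unit for $\nu_r,\dots,\nu_{j+1}$, and $\nu_j(f_j)>0$. So the values of $f_r,\dots,f_0$ form a rational basis, in which the order is lexicographic. Calling this basis $e_{p_r},\dots,e_{p_0}$, we obtain a valuation $\V_\fb$ whose value group is a lattice $L_\fb$ with $\mathbb Z^\fC\subseteq L_\fb\subseteq\Q^\fC$. We put $\V_\fb(g)=\infty$ for $g\in I_r$.

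Explicitly, let $N$ be a common multiple of the numbers $\nu_j(f_j)$ for all branches. For $g\notin I_r$ let $g_r$ be its image in $S_r$. Put $D_j=\nu_j(g_j)/\nu_j(f_j)$, and let $g_{j-1}$ be the residue of $g_j^Nf_j^{-ND_j}$ at $\fq_j$. Then
\begin{equation}\label{eq:val}
\V_\fb(g)=\sum_{j=0}^rN^{j-r}D_j\,e_{p_j}.
\end{equation}

\begin{lemma}\label{lem:branch}
\begin{enumerate}
\item[i)] If $g\in I_{j-1}\setminus I_j$, the leading term of $\V_\fb(g)$ is a positive multiple of $e_{p_j}$.
\item[ii)] If $g\notin I_r$ is homogeneous and $\V_\fb(g)=a$, then $\deg g=\sum_pa_p\deg f_p$. Hence $\V_\fb$ is homogeneous. The same holds for any finer lattice grading for which all $f_p$ and $I_p$ are homogeneous.
\item[iii)] Let $g\notin I_p$. The values of $g$ on the branches of the maximal chains through $p$ are exactly the values of $g|_{X_p}$ on the branches of $X_p$.
\end{enumerate}
\end{lemma}

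\begin{proof}
i) Here $D_r=\dots=D_{j+1}=0$ and $D_j>0$.

ii) All $g_j$ are homogeneous, $\deg g_{j-1}=N\deg g_j-ND_j\deg f_j$, and $g_{-1}\in\K^*$ has degree $0$. This gives the formula. Homogeneous components of different degrees thus have different finite values, so $\V_\fb$ is homogeneous. A finer grading as in the statement is inherited by all $S_j$ and $\fq_j$, and the same argument applies.

iii) Let $p=p_j$, and let $S_j'\subseteq S_j$ be the normalization of $R/I_p$. Contracting $\fq_j$ to $S'_j$ gives a prime $\fq'_j$ and a finite extension $S'_{j-1}\subseteq S_{j-1}$. Repeating this produces a branch of $X_p$, and by lying-over every branch of $X_p$ arises in this way. The ratios $D_i$ do not change under these extensions. As $D_r=\dots=D_{j+1}=0$ and $g_j=g^{N^{r-j}}$, the claim follows from \eqref{eq:val}.
\end{proof}

\section{The quasi-valuation and its degeneration}\label{sec:quasi}

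\subsection{Positivity}
Fix a total order $<^t$ refining the order of $A$. As in \cite{CFL2}, it need not respect dimensions; this freedom is essential in Section \ref{sec:comp}. Order $\Q^A$ lexicographically, beginning with the largest index, and put
$$\V(g)=\min_\fb\V_\fb(g)\in\Q^A.$$
Here $\fb$ runs over the branches of all maximal chains. Since $R$ is reduced, $\V(g)$ is finite for $g\ne0$, and $\V$ is a quasi-valuation. For a union of strata $Y$, let $\V_Y$ be the quasi-valuation of $R/I_Y$ defined by the restricted order. We write $\V_q$ if $Y=X_q$.

For $0\ne g\in R_+$, the \emph{top} of $g$ is the $<^t$-least $q\in A$ with $g\notin I_q$.

\begin{lemma}\label{lem:top}
If $g$ has top $q$, then $\V(g)=\V_q(g|_{X_q})$, and the leading term of this vector is a positive multiple of $e_q$. In particular $\V(f_p)=e_p$.
\end{lemma}

\begin{proof}
Choose $\fb$ with $\V(g)=\V_\fb(g)$. By Lemma \ref{lem:branch} i), the leading term is a positive multiple of some $e_{q'}$ with $g\notin I_{q'}$. So $q\le^tq'$. By Lemma \ref{lem:branch} iii) we have $\V(g)\le\V_q(g|_{X_q})$, and the latter vector is supported on elements $\le q$. This forces $q'=q$. Hence the chain of $\fb$ contains $q$, and Lemma \ref{lem:branch} iii) gives equality. Finally, $f_p$ has top $p$ by (W1).
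\end{proof}

\begin{proposition}\label{prop:pos}
All coordinates of $\V(g)$ are non-negative.
\end{proposition}

\begin{proof}
Let $\V(g)=\V_\fb(g)$. It suffices to show that $g_j\in S_j$ for all $j\ge 0$. This is clear for $j=r$; assume it for some $j\ge1$.

Let $\fq\ni f_j$ be any height one prime of $S_j$. Extend $(\fq_r,\dots,\fq_{j+1},\fq)$ to a branch $\fb'$. The vectors $\V_\fb(g)$ and $\V_{\fb'}(g)$ agree at $p_r,\dots,p_{j+1}$, and are otherwise supported on elements $\le p_j$. Minimality gives $\nu_\fq(g_j)/\nu_\fq(f_j)\ge D_j$. Thus $g_j^Nf_j^{-ND_j}$ has no pole at any height one prime. It lies in the normal ring $S_j$, and so $g_{j-1}\in S_{j-1}$.
\end{proof}

\subsection{The associated graded algebra}

\begin{lemma}\label{lem:isolate}
For each branch $\fb$ there is a $g\in R$ with $\V_{\fb'}(g)>\V_\fb(g)$ for all branches $\fb'\neq\fb$.
\end{lemma}

\begin{proof}
Let $\fC$ be the chain of $\fb$. The valuation rings of the branches of $\fC$ are distinct and of the same finite rank, hence pairwise incomparable. By weak approximation \cite[Theorem 3.2.7]{EP}, their intersection surjects onto the product of their residue fields. So some $u\in\Quot(R/I_r)$ has value $0$ on $\fb$ and positive value on the other branches of $\fC$.

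The elements $f_r,\dots,f_0$ have independent values, so they form a transcendence basis. Therefore $u=h/\varphi$ with $h\in R$ and $\varphi\in\K[f_r,\dots,f_0]$. The value of $\varphi$ is the same on all branches of $\fC$. Put $f_\fC=f_r\cdots f_0$ and $g=f_\fC^Mh$. For every $M\geq 1$, the required inequality holds for the branches of $\fC$.

Let $\fb'$ be a branch of another maximal chain $\fC'$. If $p_r\notin\fC'$, then $\V_{\fb'}(f_r)=\infty$. Otherwise let $p_r>\dots>p_j$ be the longest common initial part of $\fC$ and $\fC'$. Choose a branch $\fb''$ of $\fC$ which shares its first $r-j$ primes with $\fb'$. Then $\V_{\fb'}$ and $\V_{\fb''}$ have the same coordinates at $p_r,\dots,p_{j+1}$.

The $p_j$-coordinate of $\V_{\fb''}(f_\fC)$ is $1$. That of $\V_{\fb'}(f_\fC)$ exceeds $1$ by Lemma \ref{lem:branch} i), since $f_{j-1}$ vanishes on the next stratum of $\fC'$. For large $M$ we get $\V_{\fb'}(g)>\V_{\fb''}(g)\ge\V_\fb(g)$.
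\end{proof}

\begin{theorem}\label{thm:main}
The quasi-valuation $\V$ is semi-toric, and $G=\gr_\V R$ is finite over the subalgebra generated by the $\bar f_p$. The components of $\Proj G$ correspond bijectively to the branches. A branch of a chain of length $r$ gives a component of dimension $r$.
\end{theorem}

\begin{proof}
The graded algebra of $\Quot(R/I_r)$ with respect to $\V_\fb$ is isomorphic to $\K[L_\fb]$, because the residue field is $\K$ and $L_\fb$ is free. As $\V\le\V_\fb$, there is a graded algebra homomorphism $\pi_\fb:G\to\K[L_\fb]$, with $\pi_\fb(\bar g)\ne0$ exactly when $\V_\fb(g)=\V(g)$. The product of these maps is injective. By Proposition \ref{prop:pos} it gives an embedding
$$G\hookrightarrow\prod_\fb\K[L_\fb\cap\Q^A_{\ge0}].$$

For $p$ in the chain $\fC$ of $\fb$, the element $\pi_\fb(\bar f_p)$ is nonzero of degree $e_p$. So the factor indexed by $\fb$ is finite over the image $\K[\mathbb N^\fC]$ of the algebra generated by all $\bar f_p$. Hence $G$ is finite over this algebra, finitely generated and reduced.

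The kernels of the $\pi_\fb$ are primes with intersection zero. By Lemma \ref{lem:isolate} none contains another. They are therefore the distinct minimal primes of $G$. The quotient by $\ker\pi_\fb$ is a monoid algebra of Krull dimension $r+1$.
\end{proof}

Together with Lemma \ref{lem:family}, this proves Theorem \ref{A} i).

\section{Compatibility with subvarieties}\label{sec:comp}

\subsection{Unions of strata}
Let $Y\ne\emptyset$ be a union of strata, and let $G_Y$ be the graded algebra of $\V_Y$. Apply Lemma \ref{lem:top} to $X$ and to $Y$. It shows that $\V_Y(g|_Y)\ge\V(g)$ for $0\neq g\in R_+$, with equality exactly when the top of $g$ lies in $A_Y$. Restriction therefore induces a homomorphism
$$\rho_Y:G\to G_Y\quad\text{with kernel}\quad J_Y=\bigoplus_{\supp a\not\subseteq A_Y}G_a.$$
Here we used that the support of a value is a chain, whose maximum is the top. The ideal $J_Y$ is radical and contains $\ini(I_Y)$. Both $G/\ini(I_Y)$ and $G_Y$ have the Hilbert function of $R/I_Y$, so
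\begin{equation}\label{eq:hilb}
J_Y/\ini(I_Y)\ \text{ and }\ \operatorname{coker}\rho_Y\ \text{ have the same Hilbert function.}
\end{equation}

Put $J_\emptyset=G_+$. By the description of the kernels, $J_{Y\cup Z}=J_Y\cap J_Z$ and $J_{Y\cap Z}=J_Y+J_Z$. Moreover $\bar f_q\in J_Y$ exactly when $q\notin A_Y$, so $J_Y$ determines $Y$. Theorem \ref{A} ii) thus follows from the next statement.

\begin{theorem}\label{thm:generic}
The radical of $\ini(I_Y)$ is $J_Y$, and $G/\ini(I_Y)$ is generically reduced.
\end{theorem}

\begin{proof}
Let $x\in G_a$ with $a_q>0$ for some $q\notin A_Y$. Choose $n\geq 1$ with $na\in\mathbb N^A$. Each $\pi_\fb(x^n)$ is a scalar multiple of $\pi_\fb(\prod_p\bar f_p^{\,na_p})$. So $x$ vanishes on the zero set of $\bar f_q\in\ini(I_Y)$. The first claim follows from the Nullstellensatz.

For the second claim, note that $G/J_Y\subseteq G_Y$ is a finite extension by Theorem \ref{thm:main}. Every minimal prime of $G/J_Y$ is contracted from a minimal prime of $G_Y$.

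Suppose first that $Y=X_p$. Then all components of $\Spec G/J_Y$ have dimension $\dim Y+1$, and $\bar f_p$ is a nonzerodivisor in $G_Y$. For homogeneous $g\notin I_p$ the product $f_pg$ has top $p$. Hence $\bar f_pG_Y\subseteq\rho_Y(G)$. By \eqref{eq:hilb}, the Hilbert function of the module $J_Y/\ini(I_Y)$ is bounded by that of $G_Y/(\bar f_p)$. So this module has Krull dimension at most $\dim Y$, and it vanishes at the generic points.

For arbitrary $Y$, each minimal prime of $G/J_Y$ avoids some $\bar f_p$ with $p$ maximal in $A_Y$. By (W1) we have $f_pI_p\subseteq I_Y\subseteq I_p$. So $\ini(I_Y)$ and $\ini(I_p)$ agree once $\bar f_p$ is inverted, and the first case applies.
\end{proof}

\subsection{Reduced limits}
Let $\fY$ be a finite family of closed subsets, stable under unions and intersections. We may and do assume $\emptyset,X\in\fY$. Choose a maximal chain $\emptyset=W_0\subset W_1\subset\dots\subset W_n=X$ in $\fY$.

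\begin{proposition}\label{prop:order}
Assume that the members of $\fY$ are unions of strata, and that $I_Y+I_Z=I_{Y\cap Z}$ for all $Y,Z\in\fY$. If each $A_{W_i}$ is an initial segment for $<^t$, then $\ini(I_Y)=J_Y$ for all $Y\in\fY$.
\end{proposition}

\begin{proof}
We may assume $Y\neq\emptyset$. By \eqref{eq:hilb} we have to show that $\rho_Y$ is surjective. Let $g\in R_+$ be homogeneous with $g|_Y\ne0$, and let $q\in A_Y$ be the top of $g|_Y$. It suffices to change $g$ modulo $I_Y$ so that its top in $A$ becomes $q$.

Let $i$ be minimal with $X_q\subseteq W_i$. The set $W_{i-1}\cup(Y\cap W_i)$ belongs to $\fY$ and is strictly larger than $W_{i-1}$. By maximality of the chain it equals $W_i$.

All strata in $Y\cap W_{i-1}$ precede $q$, so $g\in I_{Y\cap W_{i-1}}=I_Y+I_{W_{i-1}}$. We may therefore assume $g\in I_{W_{i-1}}$. A stratum preceding $q$ lies in $W_i$, hence in $W_{i-1}$ or in $Y$. In both cases $g$ vanishes on it. Thus $g$ has top $q$.
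\end{proof}

For the strata themselves we obtain a criterion which replaces the normal and balanced hypotheses of \cite{CFL}.

\begin{coro}
Fix a weak Seshadri stratification and any order $<^t$. Then $\ini(I_Y)$ is radical for all unions of strata $Y$ if and only if $I_Y+I_Z$ is radical for all unions of strata $Y,Z$.
\end{coro}

\begin{proof}
The initial segments of $<^t$ define a maximal chain of unions of strata, so Proposition \ref{prop:order} gives one direction. Conversely, if the initial ideals are radical, then
$$\ini(I_Y+I_Z)\supseteq J_Y+J_Z=J_{Y\cap Z}=\ini(I_{Y\cap Z}).$$
Comparing Hilbert functions gives $I_Y+I_Z=I_{Y\cap Z}$.
\end{proof}

\begin{theorem}\label{thm:reduced}
The ideals $I_Y+I_Z$, for $Y,Z\in\fY$, are all radical if and only if $R$ has a semi-toric quasi-valuation with at most one-dimensional leaves for which all $\ini(I_Y)$, $Y\in\fY$, are radical.
\end{theorem}

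\begin{proof}
Assume that the sums are radical.

\emph{Step 1: a first degeneration.} By Proposition \ref{prop:exist}, choose a weak stratification in which all members of $\fY$ are unions of strata. The sets $A_{W_i}$ are nested lower sets, so they are initial segments of some order $<^t$. By Proposition \ref{prop:order}, the resulting $\V$ satisfies $\ini(I_Y)=J_Y$ for $Y\in\fY$.

\emph{Step 2: splitting the leaves.} We stratify $X_0=\Proj G$ by its torus orbit closures, as is done for normal toric varieties in \cite{CCFL}. For an orbit closure $\sigma$, choose a bihomogeneous $h_\sigma\in G_+$ which is nonzero on $\sigma$ and vanishes on all orbit closures not containing $\sigma$. Its zero set on $\sigma$ is torus stable, so it is the complement of the open orbit. This is a weak stratification of $X_0$. Let $\V'$ be an associated quasi-valuation of $G$. By Lemma \ref{lem:branch} ii), it is homogeneous for the bigrading.

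Suppose that $x,y\in G_a$, with $a\ne0$, have the same finite value under $\V'$. By Lemma \ref{lem:top} they have the same top $\sigma$. The image of $G_a$ in the coordinate ring of $\sigma$ has dimension one. So $x-\kappa y$ vanishes on $\sigma$ for some $\kappa\in\K$. It also vanishes on all earlier strata, and Lemma \ref{lem:top} gives $\V'(x-\kappa y)>\V'(x)$.

Define $\mathcal W(g)=(\V(g),\V'(\bar g))$, with the lexicographic order. This is a quasi-valuation of $R$, and its graded algebra is $G'=\gr_{\V'}G$. Its leaves have dimension at most one by the last paragraph. By Theorem \ref{thm:main}, $G'$ is finitely generated and reduced.

The algebra $G'$ is still graded by $\Q^A$. The initial ideal of $I_Y$ for $\mathcal W$ is the sum of the pieces $G'_a$ with $\supp a\not\subseteq A_Y$. The quotient by this ideal is isomorphic to the subalgebra formed by the remaining pieces, so it is reduced.

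\emph{Step 3: the converse.} Let a quasi-valuation as in the statement be given. We have
$$\ini(I_Y)\ini(I_Z)\subseteq\ini(I_{Y\cup Z})\subseteq\ini(I_Y)\cap\ini(I_Z).$$
The middle ideal is radical, so it equals the intersection. Put $I=I_Y+I_Z$. Comparing Hilbert functions now gives $\ini(I)=\ini(I_Y)+\ini(I_Z)$. The leaves have dimension at most one, so a bihomogeneous element of this sum lies in one of the summands. Hence $\ini(I)$ is radical.

Let $g\notin I$ be homogeneous, with maximal value among the homogeneous representatives of its class modulo $I$. Then $\bar g\notin\ini(I)$. So $\bar g^k\notin\ini(I)$, and $g^k\notin I$, for all $k$. Thus $I$ is radical.
\end{proof}

\begin{rem}
If only the intersections in $X$ are known to be reduced, the condition holds after passing to a high Veronese subring. If $R$ has a Frobenius splitting compatible with $I_{Y_1},\dots,I_{Y_m}$, it holds for the family generated by the $Y_i$. Indeed, sums and intersections of compatibly split ideals are compatibly split, hence radical \cite[Proposition 1.2.1]{BK}.
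\end{rem}

\section{The number of components}\label{sec:number}

From now on $X\subseteq\PP(V)$ is a nondegenerate variety with invariants $r,d,c,\gamma$ as in Theorem \ref{C}, and $R$ is its homogeneous coordinate ring. Let $C$ be an integral embedded projective curve with homogeneous coordinate ring $R_C$ and normalization $\tilde C$. We denote by $\mu(C)$ the least number of distinct zeros on $\tilde C$ of a nonzero homogeneous element of $R_C$ of positive degree.

\subsection{The upper bound}
The first lemma is the classical Wronskian argument; compare \cite{SV} for positive characteristic.

\begin{lemma}\label{lem:wronski}
Let $\mathcal N$ be a line bundle of degree $e>0$ on a smooth projective curve, and let $W$ be a space of sections of dimension $n+1\ge2$. Some nonzero $s\in W$ has at most $\max\{1,e-n\}$ distinct zeros.
\end{lemma}

\begin{proof}
At any point, some nonzero section in $W$ vanishes to order at least $n$. So $e\ge n$, and the case $e=n$ is clear.

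Let $e>n$. The bundle of principal parts $\mathcal P^n(\mathcal N)$ has a filtration with quotients $\mathcal N\otimes\omega^i$, $0\le i\le n$. Since $\deg\omega\ge-2$, its degree is at least $(n+1)(e-n)>0$. The map $W\otimes\mathcal O\to\mathcal P^n(\mathcal N)$ between bundles of rank $n+1$ is therefore not injective on some fibre. So some section has a zero of order at least $n+1$, and at most $e-n$ zeros altogether.
\end{proof}

\begin{theorem}\label{thm:upper}
For a general curve section $C$ of $X$,
$$\tau(X)\le\mu(C)\le\max\{1,\min\{d-c-1,\gamma\}\}.$$
If $\K$ is algebraic over a finite field, then $\mu(C)=1$.
\end{theorem}

\begin{proof}
A general hyperplane section of a nondegenerate variety of dimension at least two is integral \cite[Th\'eor\`eme 6.3]{Jou}, and it spans the hyperplane \cite[Proposition 18.10]{Har}. So general linear forms $f_r,\dots,f_2$ cut out varieties $X=X_r\supset\dots\supset X_1=C$, and $C$ is a curve of degree $d$ spanning a $\PP^{c+1}$. Each $X_{j-1}$ is a reduced Cartier divisor in $X_j$, so $X_j$ is regular at its generic point.

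In \cite[Proposition 2.11]{CFL} the next function is again a general linear form. Instead we choose $f_1$ with exactly $\mu(C)$ zeros on $\tilde C$. Take the zeros of $f_1$ on $C$ as minimal strata. For each of them choose a form which is nonzero there and vanishes at the others. This gives a weak stratification, and a Seshadri stratification if $X$ is smooth in codimension one.

In a branch, the primes $\fq_r,\dots,\fq_2$ and $\fq_0$ are determined, and $\Proj S_1=\tilde C$. So the branches correspond to the zeros of $f_1$ on $\tilde C$. Theorem \ref{thm:main} gives $\tau(X)\le\mu(C)$.

Apply Lemma \ref{lem:wronski} on $\tilde C$ to $W=R_C(m)$, so that $e=md$. For $m=1$ we have $e-n=d-c-1$. For large $m$ we have $\dim W=md+1-\gamma$, so $e-n=\gamma$.

If $\K$ is algebraic over a finite field, then $\operatorname{Pic}^0(C)$ is a torsion group. For a smooth point $P$ we get $\mathcal O_C(m)\simeq\mathcal O_C(mdP)$ for arbitrarily large $m$. Hence $\mu(C)=1$.
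\end{proof}

\subsection{The lower bound}
Let $C$ be an integral embedded projective curve. In this subsection $X$ is either the cone $\Proj R_C[y_1,\dots,y_{r-1}]$ or the Segre product $C\times\PP^{r-1}$. In both cases the linear spaces ruling $X$ form a $\PP^{r-1}$-bundle $\tilde X\to\tilde C$, and $\tilde X\to X$ is birational. In particular $\K(C)\subseteq\K(X)$.

Let $\mathcal X$ be a polarized model whose special fibre $X_0$ is reduced, with components $Z_1,\dots,Z_s$. The local ring of $\mathcal X$ along $Z_j$ is a discrete valuation ring with uniformizer $t$. Let $v_j$ be its valuation.

\begin{lemma}\label{lem:resultant}
If no $v_j$ is trivial on $\K(C)$, then $s\ge\mu(C)$.
\end{lemma}

\begin{proof}
Each $v_j$ has a centre $\xi_j\in\tilde C(\K)$. Choose an open subset $\mathcal U\subseteq\mathcal X$, containing the generic points of all $Z_j$, on which $\mathcal X\dashrightarrow\tilde C$ is a morphism. This morphism sends $\mathcal U\cap Z_j$ to $\xi_j$. The closure of a proper closed subset of $X_F$ contains no $Z_j$. So we may also assume that $\tilde X_F\to X_F$ is an isomorphism over $\mathcal U_F$.

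The set $X_0\setminus\mathcal U$ has dimension less than $r$. A high power of the ample bundle therefore has sections $s_1,\dots,s_r$ on $\mathcal X$ with no common zero on this set. By properness all their common zeros lie in $\mathcal U$. For a large enough power, the $s_i$ restrict on the generic fibre to elements of some $R(n)\otimes F$.

On the ruling over a point $[x]$ of $C$, the $s_i$ become $r$ forms of degree $n$ in $r$ variables. For the cone these are $s_i(y_0x,y_1,\dots,y_{r-1})$, and for the product they are $s_i(x\otimes y)$. Their resultant is a homogeneous element $\varrho\in R_C\otimes F$, of degree $n^r$ and $rn^r$ respectively. Its zeros in $\tilde C(\bar F)$ are the images of the common zeros of the $s_i$ on $\tilde X$. So each zero of $\varrho$ specializes to one of the $\xi_j$, and in particular $\varrho\ne0$.

Multiply $\varrho$ by a power of $t$ so that it has coefficients in $\mathbb O$ and a nonzero reduction $\bar\varrho\in R_C$. Its divisor on $\tilde C\times\Spec\mathbb O$ has no vertical component. Every zero of $\bar\varrho$ is thus a specialization of a zero of $\varrho$. Hence $\bar\varrho$ has at most $s$ zeros on $\tilde C$.
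\end{proof}

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item[i)] We have $\tau(X)\ge\mu(C)$.
\item[ii)] Suppose that $C$ is not rational. If the special fibre of a polarized model of $X$ is a reduced union of $s$ rational varieties, then $s\ge\mu(C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $v_j$ is trivial on $\K(C)$, then $\K(C)$ embeds into $\K(Z_j)$. In ii) this is excluded by L\"uroth's theorem, so Lemma \ref{lem:resultant} applies.

For i), let $\V$ be semi-toric, and use the notation of the proof of Lemma \ref{lem:family}. Let $Z_j=\Proj G/\mathfrak P$. As $X$ is irreducible and the family is flat, $Z_j$ has dimension $r$. So the bidegrees of the $\bar g_i\notin\mathfrak P$ span a lattice of rank $r+1$. Choose Laurent monomials $u_1,\dots,u_r\in\K(X)$ of degree zero in these $g_i$, with linearly independent weights $a_1,\dots,a_r\in E$.

The transcendence degree of $\K(X)$ over $\K(C)$ is $r-1$. So there is a nontrivial relation $\sum_\alpha\varphi_\alpha u^\alpha=0$ with $\varphi_\alpha\in\K(C)^*$. It does not depend on $\lambda$. By Remark \ref{rem:lambda} we may choose $\lambda$ so that it separates the weights of the occurring monomials $u^\alpha$, for all $j$ at once.

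In the resulting model $v_j(u_k)=\lambda(a_k)$, because $t^{-w_i}g_i$ reduces to $\bar g_i$. If $v_j$ were trivial on $\K(C)$, the terms of the relation would have pairwise distinct values, which is impossible. So Lemma \ref{lem:resultant} applies.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Cones over singular rational curves}

\begin{proposition}\label{prop:nodal}
Assume that $\K$ is not algebraic over a finite field. For $r\ge1$, $c\ge1$ and $d\ge c+2$ there is a nondegenerate variety with these invariants and $\tau(X)=d-c-1$.
\end{proposition}

\begin{proof}
Put $\delta=d-c-1$. We construct a curve $C$ of degree $d$ spanning $\PP^{c+1}$ with $\mu(C)\ge\delta$. By Theorem \ref{thm:upper} and Proposition \ref{prop:lower}, the $r$-dimensional cone over $C$ is then as required.

The field $\K$ contains $\Q$ or a rational function field over $\mathbb F_p$, so it has a valuation ring $\mathfrak o\ne\K$. The residue field is algebraically closed. Choose $a_1,b_1,\dots,a_\delta,b_\delta,z_0\in\mathfrak o$ with distinct residues, and $\epsilon\ne0$ in the maximal ideal. Put
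$$W=\{s\in\K[z]_{\le d}\mid s(a_i)=\epsilon s(b_i)\text{ for all }i\},\qquad W_0=\{s\in W\mid s(z_0)=0\}.$$
We regard these polynomials as sections of $\mathcal O_{\PP^1}(d)$. If $s\in\mathfrak o[z]$ has nonzero reduction, its zeros reduce to the zeros of the reduction, with multiplicities.

Fix $j$. The linear forms $s(a_i)-\epsilon s(b_i)$, $s(z_0)$ and $s(b_j)$ reduce to the evaluations at $\delta+2\le d$ distinct points. They are thus independent modulo the maximal ideal. So $\dim W=c+2$, and any solution over the residue field of some of these equations lifts to $\mathfrak o$. Put $Q=(z-z_0)\prod_i(z-a_i)$. Then $W_0$ contains polynomials
$$s'\equiv Q,\qquad s''\equiv Q\cdot(z-z_0)^c,\qquad s_j\equiv Q\cdot(z-b_j)\ \text{ with }\ s_j(b_j)=0.$$

The reduction of $s''$ has degree $d$. So a common zero of $W_0$ is congruent to $z_0$ or to some $a_j$. The only zero of $s_j$ congruent to $a_j$ is $a_j$ itself, and $s'(a_j)=\epsilon s'(b_j)\ne0$. The only zero of $s'$ congruent to $z_0$ is $z_0$, and it is simple. Thus the base divisor of $W_0$ is the reduced point $z_0$.

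The space $W$ also contains a lift of $\prod_i(z-a_i)$, which is nonzero at $z_0$. So $W$ defines a morphism $\PP^1\to\PP^{c+1}$ without base points, and one of its fibres is a reduced point. It is therefore birational onto a nondegenerate curve $C$ of degree $d$.

A nonzero $\varrho\in R_C(m)$, $m\ge1$, is a polynomial with $\varrho(a_i)=\epsilon^m\varrho(b_i)$. Scale it to have coefficients in $\mathfrak o$ and nonzero reduction. The reduction vanishes at the residues of $a_1,\dots,a_\delta$. Hence $\varrho$ has at least $\delta$ distinct zeros.
\end{proof}

\subsection{Very general line bundles on curves}
The following extends the obstruction of \cite{KMM} for curves to several components and to all dimensions.

\begin{proposition}\label{prop:general}
Part \emph{iii)} of Theorem \ref{C} holds.
\end{proposition}

\begin{proof}
Let $C$ be a smooth curve of genus $\gamma\ge1$. Let $c\ge2$ and $d=\gamma+c+1$. As $d\ge\gamma+3$, the nonspecial very ample bundles form a nonempty open subset of $\operatorname{Pic}^d(C)$. This is Halphen's theorem for $\gamma\geq 2$ \cite[Proposition IV.6.1]{Hart}, and it is clear for $\gamma=1$.

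Consider the bundles for which some positive power has a section with fewer than $\gamma$ distinct zeros. They lie in countably many closed subsets of dimension less than $\gamma$, since the power maps are finite. As $\K$ is uncountable, we can embed $C$ nondegenerately in $\PP^{c+1}$ with degree $d$ and $\mu(C)\ge\gamma=d-c-1$.

The cone over $C$ is smooth in codimension one. The product $C\times\PP^{r-1}$ is smooth, and its general curve section is isomorphic to $C$. Apply Theorem \ref{thm:upper} and both parts of Proposition \ref{prop:lower} to these two varieties.
\end{proof}

\subsection{Two cuspidal curves}
Fix distinct points $P_1,P_2,P_3\in\PP^2$, and affine coordinates $x,y$ centred at each of them. Consider the forms of large degree which at each $P_j$ agree, up to terms of order four, with a multiple of $y^2-x^3$. Let $Y_1$ be the curve defined by a general such form. Define $Y_2$ in the same way with $x^2-y^3$.

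By Bertini's theorem both curves are smooth away from the $P_j$. At the $P_j$ they have ordinary cusps with different tangents. Being connected and unibranch, they are irreducible. For large degree they are not rational.

\begin{proposition}\label{prop:cusps}
There is no model of $\PP^2$ in which the limits of $Y_1$ and $Y_2$ are reduced unions of rational curves, and the limits of $P_1,P_2,P_3$ are distinct.
\end{proposition}

\begin{proof}
Suppose that $\mathcal X$ is such a model. Let $\mathcal Y_i$ be the closure of $(Y_i)_F$ and $\tilde{\mathcal Y}_i$ its normalization. As the limit of $Y_i$ is reduced, the two schemes agree at the generic points of their special fibres. So the components of the special fibre of $\tilde{\mathcal Y}_i$ are rational, and $t$ has order one along them.

\emph{Step 1: choice of a point.} Consider the birational map $\phi_i:\tilde{\mathcal Y}_i\dashrightarrow\tilde Y_i\times\Spec\mathbb O$. It contracts all components of the special fibre, because $\tilde Y_i$ is not rational. By Zariski's main theorem, the fibre of its graph over a point of indeterminacy is the whole curve $\tilde Y_i$. Since $\phi_i^{-1}$ is defined at the generic point of this curve, there is at most one point of indeterminacy. Hence one of the three points, say $P$, has a limit $P_0$ above which both $\phi_1$ and $\phi_2$ are defined.

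Let $\mathfrak a\subseteq\mathcal O_{\mathcal X,P_0}$ be the ideal of the closure of $P_F$. Its image $\Lambda$ in $T_P^*\PP^2\otimes F$ is an $\mathbb O$-lattice. Let $z$ be a local parameter of $\tilde Y_i$ at the point $\tilde P$ above $P$. Restriction to $Y_i$ identifies $T^*_P\PP^2$ with $(z^2)/(z^4)$. Multiplication by $z$ defines a nonzero nilpotent endomorphism $\theta_i$ of this plane, whose kernel is the conormal line of the cuspidal tangent. The two kernels differ, so $\operatorname{tr}(\theta_1\theta_2)\in\K^*$.

\emph{Step 2: $t^{-1}\theta_i$ preserves $\Lambda$.} Let $B=\mathcal O_{\mathcal Y_i,P_0}$, let $\tilde B$ be its normalization, and let $\tilde P_0\in\tilde{\mathcal Y}_i$ be the limit of $\tilde P$. The function $z$ is regular at $\tilde P_0$ and vanishes on all components of the special fibre through this point. By normality $z/t$ is regular at $\tilde P_0$. Choose $e\in\tilde B$, a unit at $\tilde P_0$, with $ez/t\in\tilde B$.

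For $h\in\mathfrak a$ put $h'=hez/t\in\tilde B$. The three limits are distinct, so $P_F$ is the only singular point of $\Spec B[1/t]$. There $h'$ has order at least three in $z$. Hence $h'\in B[1/t]$. Since $B/tB$ is reduced, $B$ is integrally closed in $B[1/t]$, and so $h'\in B$.

Thus $h'$ lifts to an element of $\mathfrak a$. Its class in $\Lambda$ is $e(\tilde P)\,t^{-1}\theta_i([h])$, and $e(\tilde P)\in\mathbb O^*$. This proves Step 2.

It follows that $t^{-2}\theta_1\theta_2$ preserves a lattice, so its trace lies in $\mathbb O$. This contradicts $\operatorname{tr}(\theta_1\theta_2)\in\K^*$.
\end{proof}

\subsection{A leaf of dimension two}\label{ex:leaf}
Step 2 in the proof of Theorem \ref{thm:reduced} can be needed even for a Seshadri stratification. Map $\PP^2$ by the quartics in $x,y,z$ whose coefficients of $x^4$ and $y^4$ agree. The image $X$ is $\PP^2$ with $[1:0:0]$ and $[0:1:0]$ glued to a point $P$, so it is smooth in codimension one.

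Take as strata $X$, the images of the lines $y=0$ and $x=0$, the point $P$, and the point $[0:0:1]$. Together with the functions $x^2y^2$, $x^2z^2$, $y^2z^2$, $x^4+y^4$ and $z^4$, in this order, they form a Seshadri stratification. Formula \eqref{eq:val} gives
$$\V(\alpha x^3y+\beta xy^3)=\tfrac12(e_X+e_P)\qquad\text{for all }(\alpha,\beta)\ne(0,0).$$
The minimum is attained on the chain through $y=0$ and $P$ if $\alpha\ne0$, and on the chain through $x=0$ and $P$ if $\beta\neq 0$. So this leaf has dimension at least two, and \cite[Lemma 10.2]{CFL} requires a further assumption on the strata. By Theorem \ref{thm:main}, the statement of \cite[Theorem 1]{CFL} is not affected.

\end{document}
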